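\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CT}{\mathcal T}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PG}{\mathrm{PG}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{Weyl transitive actions and Tits systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

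\begin{abstract}
Let $G$ be a simply connected, absolutely almost simple group over a global field $F$, and let $v$ be a finite place at which $G$ is quasi-split. The group $G(F)$ is Weyl transitive on the Bruhat--Tits building of $G(F_v)$. We determine when it is strongly transitive. Apart from one explicit family of odd unitary groups, this happens exactly for certain twists of quasi-split groups by the Chevalley involution. We then show that every countable Weyl transitive group on a countable building is induced by the full automorphism group of a larger Weyl transitive building. As a consequence, there is a thick building whose automorphism group is Weyl transitive, but which is not the building of any Tits system.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a thick building of type $(W,S)$ and let $H$ be a group of type-preserving automorphisms of $X$. The action is \emph{Weyl transitive} if, for every $w\in W$, it is transitive on the pairs of chambers at Weyl distance $w$. It is \emph{strongly transitive} if there is a system of apartments such that $H$ is transitive on the pairs consisting of an apartment of the system and one of its chambers. The first condition corresponds to a Bruhat decomposition of $H$, and the second to a Tits system $(H,B,N,S)$; see \cite[Chapter 6]{AB08}. What separates them is a lifting problem: one has to find an apartment on which every element of $W$ is induced by an element of $H$.

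The two conditions are equivalent for spherical buildings. Tits \cite{Ti92} pointed to groups over global fields as a place where they should differ. Let $G$ be a simply connected, absolutely almost simple group over a global field $F$, isotropic at a finite place $v$. Then $G(F)$ is dense in $G(F_v)$, so it is Weyl transitive on the Bruhat--Tits building $\CB(G,F_v)$. Strong transitivity has been decided for norm one groups of division algebras.

\begin{theorem}[\cite{AB07}, \cite{Zar}]\label{thm:known}
If $D$ is a quaternion division algebra over $\Q$, then for almost all primes $p$ the group $\SL_1(D)$ is strongly transitive on the tree of $\SL_2(\Q_p)$ if and only if $-1$ is a square in $D$. If $D$ is a central division algebra over $F$ of degree $d>2$ that splits at $v$, then $\SL_1(D)$ is not strongly transitive on $\CB(\SL_d,F_v)$.
\end{theorem}

Abramenko and Zaremsky \cite{AZ} also found dense subgroups of Chevalley groups over $\Q_p$ that are not strongly transitive. These results leave two questions, and to our knowledge neither has been answered.
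\begin{itemize}
\item For which $G$ and $v$ is $G(F)$ strongly transitive on $\CB(G,F_v)$?
\item In all the examples above, a larger group is strongly transitive on the same building. Does a building that admits a Weyl transitive group always admit a strongly transitive one?
\end{itemize}
We answer the first question at every place where $G$ is quasi-split, hence at all but finitely many places. We answer the second in the negative.

For a quasi-split group $G_0$ over $F$ and a quadratic \'etale $F$-algebra $E$, let $G_0^E$ be the twist of $G_0$ along $E$ by the Chevalley involution (Definition \ref{def:twist}). It is $G_0$ itself when $E=F\times F$. The next theorem is proved in \S\ref{sec:global}.

\begin{theorem}\label{thm:A}
Let $G$ be a simply connected, absolutely almost simple group over a global field $F$. Let $v$ be a finite place such that $G$ is quasi-split over $K=F_v$.
\begin{enumerate}
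\item Suppose $G_K$ is not of type ${}^2A_{2r}$. Then $G(F)$ is strongly transitive on $\CB(G,K)$ if and only if $G\cong G_0^E$, where $E$ splits at $v$ and $G_0$ is a quasi-split group having the same rank over $F$ and over $K$.
\item Suppose $G_K$ is of type ${}^2A_{2r}$, $r\geq1$. Then $G(F)$ is strongly transitive on $\CB(G,K)$ if and only if
\[G\cong \SU\big(P^{\perp r}\perp\langle1\rangle\big),\]
where $P$ is a binary hermitian form over a separable quadratic extension of $F$ and $P$ is isotropic at $v$.
\end{enumerate}
\end{theorem}

If $G$ splits at $v$, then $G_0$ in (1) is the split group. So the quaternion algebras containing $\sqrt{-1}$ in Theorem \ref{thm:known} have analogues in every type. For instance, the anisotropic group of type $E_8$ over $\Q$ has a Tits system of type $\widetilde E_8$ for every prime (Corollary \ref{cor:exc}).

The second question is reduced to the first by the following result, proved in \S\ref{sec:real}.

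\begin{theorem}\label{thm:B}
Let $Y$ be a countable building of type $(W_Y,S_Y)$, and let $H$ be a countable Weyl transitive subgroup of $\Aut(Y)$. There is a countable building $X$ of type $(W,S)$, where $S=S_Y\sqcup\{a,b\}$ and
\[m(s,a)=2,\qquad m(s,b)=\infty\quad(s\in S_Y),\qquad m(a,b)=3,\]
with the following properties.
\begin{enumerate}
\item The group $\Aut(X)$ is Weyl transitive on $X$.
\item Every residue of type $S_Y$ can be identified with $Y$ so that its stabilizer in $\Aut(X)$ induces exactly $H$ on it.
\end{enumerate}
If $Y$ is thick, then so is $X$.
\end{theorem}

\begin{corollary}\label{cor:main}
There is a countable thick building of rank $4$ whose automorphism group is Weyl transitive, and on which no group acts strongly transitively. In particular, it is not the building of a Tits system.
\end{corollary}

We now outline the proofs. In Theorem \ref{thm:A}, an apartment on which $G(F)$ induces the whole affine Weyl group comes from a maximal torus $T$ defined over $F$. The Galois action on $T$ commutes with the relative Weyl group, and this forces $G$ to be an inner twist of some $G_0^E$ by a class in $H^1(F,T_{\ad})$. Tits' representatives \cite{Ti66} of the relative simple reflections are rational in $G_0^E$. Each of them survives the inner twist precisely when one component of the class vanishes, with a single exception in type ${}^2A_{2r}$.

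For Theorem \ref{thm:B}, the difficulty is that $H$ need not be closed in $\Aut(Y)$, so no family of finitary relations on $Y$ can detect it. We use the product $Y\times\Omega$ of $Y$ with an $a$-panel $\Omega$. Each chamber of $Y$ makes $\Omega$ a line of a different projective plane. A triple of points of $\Omega$ then defines a function on the whole of $Y$, which records the orders of the finite subplanes through the triple. We arrange that these functions form a single $H$-orbit, whose stabilizer is $H$. The construction combines Hall's free completion \cite{Hall} with amalgamation in the style of Fra\"iss\'e. Finite configurations were used by Mendelsohn \cite{Men} to prescribe collineation groups of planes. Free constructions of strongly transitive generalized polygons are due to Tits \cite{Ti77} and Tent \cite{Tent}.

The cases that remain open are described in \S\ref{sec:remarks}.

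\section{Preliminaries}

\subsection{Notation}
Buildings have finite rank and are regarded as sets of chambers with a Weyl distance $\delta$. Automorphisms preserve types. An \emph{apartment} means a member of the complete system of apartments. We write $[x,y]$ for the set of chambers lying on minimal galleries from $x$ to $y$. We need two standard facts; see \cite[Chapter 5]{AB08}.
\begin{itemize}
\item[(B1)] If $\delta(x,y)=\delta(x',y')$, there is a unique $\delta$-preserving bijection $[x,y]\to[x',y']$ with $x\mapsto x'$ and $y\mapsto y'$.
\item[(B2)] If a residue $R$ meets $[x,y]$, then $[x,y]\cap R=[\proj_Rx,\proj_Ry]$.
\end{itemize}
Both are checked in an apartment containing $x$ and $y$, where $[x,y]$ is the intersection of the roots containing $x$ and $y$. For (B2), note that such a root either contains the trace of $R$ or has a wall crossing $R$. A root whose wall crosses $R$ contains a chamber if and only if it contains its projection to $R$.

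\subsection{Symmetric apartments}
Call an apartment \emph{$H$-symmetric} if its stabilizer in $H$ is transitive on its chambers. We will use the following criterion, for which see \cite[\S3]{AB07}.

\begin{proposition}\label{prop:AB}
A group $H$ is strongly transitive if and only if it is Weyl transitive and there is an $H$-symmetric apartment.
\end{proposition}

\subsection{Groups over global fields}\label{sec:groups}
Let $F,v,K$ and $G$ be as in Theorem \ref{thm:A}. Let $F_s$ be a separable closure of $F$, let $\Gamma=\Gal(F_s/F)$, and let $\Gamma_v$ be a decomposition group at $v$.

The apartments of $\CB(G,K)$ correspond to the maximal $K$-split tori $A$ of $G_K$; see \cite{Ti79}. Since $G_K$ is quasi-split, $T=Z_G(A)$ is a maximal torus. The stabilizer of the apartment is $N_G(T)(K)$, and it acts through the affine Weyl group. The translations are induced by $T(K)$, which acts with open kernel. The quotient of the affine Weyl group by the translations is
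\[W_0=N_G(T)(K)/T(K).\]

Let $\Phi$ be the absolute root system of $T$, and let $\Delta$ be the base given by a Borel $K$-subgroup containing $T$. For an orbit $o$ of $\Gamma_v$ on $\Delta$, let $s_o$ be the longest element of the Weyl group of $o$. The elements $s_o$ generate $W_0$. The roots in each orbit are pairwise orthogonal, except for the middle orbit in type ${}^2A_{2r}$.

The group $G(F)$ is dense in $G(K)$ by \cite[Theorem 7.8]{PR} and \cite{Pra}. Chamber stabilizers are open, so $G(F)$ is Weyl transitive on $\CB(G,K)$.

\section{Definition of Chevalley twists and of symmetric tori}

\subsection{Chevalley twists}
Let $G_0$ be a simply connected quasi-split group over $F$. Fix a $\Gamma$-stable pinning, given by a maximal torus $T_0$, a base $\Delta$ and homomorphisms $\varphi_\alpha:\SL_2\to G_0$ over $F_s$, for $\alpha\in\Delta$. The \emph{Chevalley involution} $\omega$ is the automorphism of $G_0$ with
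\[\omega(t)=t^{-1}\quad(t\in T_0),\qquad \omega(\varphi_\alpha(g))=\varphi_\alpha({}^tg^{-1})\quad(\alpha\in\Delta).\]
It is defined over $F$.

\begin{definition}\label{def:twist}
Let $E$ be a quadratic \'etale $F$-algebra with character $\epsilon:\Gamma\to\{\pm1\}$. The \emph{Chevalley twist} $G_0^E$ is the $F$-form of $G_0$ in which $\sigma\in\Gamma$ acts as $\sigma$ if $\epsilon(\sigma)=1$, and as $\omega\circ\sigma$ if $\epsilon(\sigma)=-1$.
\end{definition}

For $G_0=\SL_n$, the twist is the special unitary group of the form $\langle1,\dots,1\rangle$ over $E$. For $n=2$, it is the norm one group of the quaternion algebra $(E,-1)$. If $G_0$ is split, then $G_0^E$ is compact at the real places that ramify in $E$, and split at the other real places.

Put $n_\alpha=\varphi_\alpha\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. These elements satisfy the braid relations \cite{Ti66}. For a subset $o\subset\Delta$, we may therefore define $n_o=n_{\alpha_1}\cdots n_{\alpha_k}$, where $s_{\alpha_1}\cdots s_{\alpha_k}$ is any reduced expression of the longest element $s_o$ of the Weyl group of $o$.

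\begin{lemma}\label{lem:tits}
If $o$ is an orbit of $\Gamma$ on the Dynkin diagram of $G_0$, then $n_o\in G_0^E(F)$.
\end{lemma}
\begin{proof}
The action of $\Gamma$ on $G_0$ permutes the $n_\alpha$, $\alpha\in o$, and permutes the reduced expressions of $s_o$. So it fixes $n_o$. The involution $\omega$ fixes every $n_\alpha$.
\end{proof}

\subsection{Symmetric tori}
\begin{definition}
A maximal $F$-torus $T$ of $G$ is \emph{symmetric at $v$} if $T_K$ contains a maximal $K$-split torus of $G_K$ and the map $N_G(T)(F)\to W_0$ is surjective.
\end{definition}

\section{Strongly transitive actions over global fields}\label{sec:global}

\subsection{A lemma on the Galois action}
\begin{lemma}\label{lem:galois}
Let $T$ be symmetric at $v$, and choose $\Delta$ as in \S\ref{sec:groups}. There are homomorphisms $\epsilon:\Gamma\to\{\pm1\}$ and $\pi:\Gamma\to\Aut(\Phi,\Delta)$ such that
\begin{enumerate}
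\item each $\sigma\in\Gamma$ acts on $\Phi$ as $\epsilon(\sigma)\pi(\sigma)$;
\item $\epsilon$ is trivial on $\Gamma_v$, and $\pi(\Gamma)$ has the same orbits on $\Delta$ as $\Gamma_v$.
\end{enumerate}
Moreover, $T(F)$ is dense in $T(K)$.
\end{lemma}
\begin{proof}
Every $s_o$ has a representative in $G(F)$, so every $\sigma\in\Gamma$ commutes with every $s_o$.

Suppose that $G_K$ is not of type ${}^2A_{2r}$. The $(-1)$-eigenspace of $s_o$ is the span of $o$, and the roots in this span are the $\pm\alpha$ with $\alpha\in o$. Hence $\sigma(\alpha)=\epsilon_\alpha\alpha'$, where $\epsilon_\alpha=\pm1$ and $\alpha'$ lies in the orbit of $\alpha$. If $\alpha$ and $\beta$ are adjacent in the Dynkin diagram, then
\[\epsilon_\alpha\epsilon_\beta(\alpha',\beta')=(\alpha,\beta)<0.\]
As $\alpha'$ and $\beta'$ are distinct simple roots, this gives $\epsilon_\alpha=\epsilon_\beta$. The diagram is connected, so all the signs agree.

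Suppose that $G_K$ is of type ${}^2A_{2r}$. Then $\Aut(\Phi)=\{\pm1\}\times S_{2r+1}$, and $W_0$ is the centralizer in $S_{2r+1}$ of the longest element $w_0$. A permutation commuting with $W_0$ commutes with $w_0$. So it lies in the centre of $W_0$, which is $\{1,w_0\}$. Thus $\sigma$ acts as $\pm1$ or $\pm w_0$, and $-w_0$ is the diagram automorphism.

In both cases $\sigma$ is a sign times a diagram automorphism preserving each $\Gamma_v$-orbit. This factorization is unique, and (1) and (2) follow.

The simple coroots form a basis of $X_*(T)$, and $\Gamma$ permutes them up to sign. So $T$ is a product of Weil restrictions of one-dimensional tori. It is therefore an $F$-rational variety, and it satisfies weak approximation.
\end{proof}

\subsection{On the existence of symmetric apartments}
\begin{proposition}\label{prop:crit}
The group $G(F)$ is strongly transitive on $\CB(G,K)$ if and only if $G$ has a maximal torus that is symmetric at $v$.
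\end{proposition}
\begin{proof}
By Proposition \ref{prop:AB}, we must decide when there is a $G(F)$-symmetric apartment.

Suppose that the apartment of $A$ is one, and let $T=Z_G(A)$. Choose $t\in G(F)$ acting on the apartment as a translation that is parallel to no wall. Then $t\in T(K)$. Every $\alpha\in\Phi$ restricts to a relative root of $A$, so $|\alpha(t)|\neq1$. Thus $t$ is regular semisimple, and $T=Z_G(t)^\circ$ is defined over $F$. The stabilizer of the apartment in $G(F)$ is $N_G(T)(F)$, which therefore maps onto $W_0$.

Conversely, let $T$ be symmetric at $v$. By Lemma \ref{lem:galois}, the group $T(F)$ induces all the translations in the affine Weyl group. Since $N_G(T)(F)$ maps onto $W_0$, it induces the whole affine Weyl group.
\end{proof}

\begin{proposition}\label{prop:twist}
Let $G_0$ be quasi-split, with the same rank over $F$ and over $K$, and let $E$ be split at $v$. Then $G_0^E$ has a maximal torus that is symmetric at $v$.
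\end{proposition}
\begin{proof}
Over $K$ the twist is trivial. So the twist $T$ of $T_0$ contains a maximal $K$-split torus. The hypothesis on ranks says that $\Gamma$ and $\Gamma_v$ have the same orbits on the Dynkin diagram of $G_0$. By Lemma \ref{lem:tits}, every generator $s_o$ of $W_0$ has a rational representative.
\end{proof}

\subsection{The case when $G_K$ is not of type ${}^2A_{2r}$}
\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The condition is sufficient by Propositions \ref{prop:crit} and \ref{prop:twist}.

For the converse, let $T$ be symmetric at $v$, with $\epsilon$ and $\pi$ as in Lemma \ref{lem:galois}. Let $E$ be the algebra with character $\epsilon$, and let $G_0$ be the quasi-split group with diagram action $\pi$. Then $E$ splits at $v$, and $G_0$ has the same rank over $F$ and over $K$.

Identify $G$ with $G_0^E$ over $F_s$, matching the tori and the bases. The two Galois actions agree on $T$. An automorphism that is trivial on $T$ is conjugation by an element of the adjoint torus $T_{\ad}$. So $G$ is the twist of $G_0^E$ by a cocycle $c\in Z^1(\Gamma,T_{\ad}(F_s))$. It suffices to show that $c$ is a coboundary.

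The simple roots are a basis of $X^*(T_{\ad})$, and the simple coroots are a basis of $X_*(T)$. The group $\Gamma$ acts on the two bases by the same signed permutations. Hence there are decompositions $T_{\ad}=\prod_oT_{\ad,o}$ and $T=\prod_oT_o$ over $F$, indexed by the orbits, and $F$-isomorphisms
\[\iota_o:T_{\ad,o}\longrightarrow T_o,\qquad t\longmapsto\prod_{\alpha\in o}\alpha^\vee(\alpha(t)).\]
Write $t_o$ for the components of $t\in T_{\ad}$. Since the roots in $o$ are pairwise orthogonal, we have
\[t\,n_o\,t^{-1}=\iota_o(t_o)\,n_o.\]
By Lemma \ref{lem:tits}, for $t'\in T(F_s)$ the Galois action of $G$ is given by
\[t'n_o\longmapsto\sigma(t')\,\iota_o(c_{\sigma,o})\,n_o.\]
So $s_o$ has a representative in $G(F)$ if and only if $\iota_o(c_o)$ is a coboundary in $T$. As $T_o$ is a direct factor of $T$ and $\iota_o$ is an isomorphism, this holds if and only if $c_o$ is a coboundary. Every $s_o$ has such a representative, so $c$ is a coboundary.
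\end{proof}

\subsection{The case when $G_K$ is an odd unitary group}
\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Write $G=\SU(D,\tau)$. Here $D$ is a central simple algebra of degree $2r+1$ over a separable quadratic extension $L$ of $F$, the involution $\tau$ is unitary, and $v$ does not split in $L$.

Suppose that $T$ is symmetric at $v$. It determines an \'etale $F$-algebra $\mathcal E$ of degree $2r+1$, consisting of $\tau$-symmetric elements of $D$. The group $\Gamma$ permutes the primitive idempotents of $\mathcal E\otimes F_s$ through the $S_{2r+1}$-component of its action on $\Phi$. By the proof of Lemma \ref{lem:galois}, this component lies in $\{1,w_0\}$. So $\mathcal E$ contains orthogonal idempotents $e_0,e_1,\dots,e_r$ with sum $1$, of reduced ranks $1,2,\dots,2$.

Since $e_0$ has rank one, $D=\operatorname{End}_L(V)$ and $\tau$ is adjoint to a hermitian form. The space $V$ is the orthogonal sum of the $e_iV$. We scale the form so that $e_0V\cong\langle1\rangle$. The group $W_0$ permutes $e_1,\dots,e_r$ transitively, so its rational representatives give isometries between the planes $e_1V,\dots,e_rV$. These planes are isotropic at $v$, because $T_K$ contains a split torus of rank $r$. So $G$ has the required form.

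Conversely, let $G=\SU(P^{\perp r}\perp\langle1\rangle)$ with $P$ isotropic at $v$. If $F$ has positive characteristic, every ternary hermitian form over $L$ is isotropic. Then $G$ is quasi-split of rank $r$ over $F$, and Proposition \ref{prop:twist} applies with $E=F\times F$.

Suppose $F$ is a number field. Write $L=F(\sqrt e)$ and $P=\langle c,cd\rangle$ with $c,d\in F^\times$. Both $-d$ and $-e$ are norms from $L_v$. We may multiply $d$ by a norm from $L$ without changing $P$. So by weak approximation we may assume that $d/e$ is a square in $K$. Put $M=F(\sqrt d)$, so that $M_v\cong L_v$. Then $P$ is the space $L\otimes_FM$ with the form
\[(x,y)\longmapsto\tfrac c2\operatorname{tr}_{L\otimes M/L}(x\bar y),\]
where the bar is conjugation on $L$. The torus $U$ defined by $x\bar x=1$ acts on $P$ by isometries. Over $K$ it is the Weil restriction of $\mathbb G_m$ from $L_v$, so it contains a split torus of rank one. The nontrivial automorphism of $M$ gives an isometry $\gamma$ of $P$ that normalizes $U$ and inverts this split torus.

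Let $T$ be the maximal torus of $G$ that acts through $U$ on each of the $r$ planes. It contains a $K$-split torus of rank $r$. The permutations of the planes and the copies of $\gamma$ normalize $T$ and induce all of $W_0$. After multiplication by $\pm1$ on the line $\langle1\rangle$, they lie in $G(F)$. So $T$ is symmetric at $v$, and Proposition \ref{prop:crit} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:exc}
Let $F$ be a number field, let $G$ be of type $G_2$, $F_4$ or $E_8$, and let $v$ be any finite place. Then $G(F)$ is strongly transitive on $\CB(G,F_v)$ if and only if $G$ is split or compact at each real place. In type $G_2$ this is always the case.
\end{corollary}
\begin{proof}
These groups split at all finite places and are determined by their real forms \cite[Theorems 6.4 and 6.6]{PR}. A Chevalley twist of the split group is split or compact at each real place. Conversely, there is an $E$ that splits at $v$ and ramifies at exactly a prescribed set of real places.
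\end{proof}

\section{Weyl transitive buildings with a prescribed residue}\label{sec:real}

Let $Y$ and $H$ be as in Theorem \ref{thm:B}. Fix an injective function $z$ from $Y$ to the set of prime numbers, and put
\[\CZ=\{z\circ h\;|\;h\in H\}.\]
Since $z$ is injective, an automorphism of $Y$ preserves $\CZ$ if and only if it lies in $H$.

\subsection{Configurations}
A \emph{stack} $i$ consists of
\begin{itemize}
\item a copy $(Y_i,\CZ_i)$ of $(Y,\CZ)$,
\item a non-empty countable set $\Omega_i$,
\item a partially defined function $f_i$ from the $3$-element subsets of $\Omega_i$ to $\CZ_i$.
\end{itemize}
Its \emph{flags} are the elements of $Y_i\times\Omega_i$. Its \emph{lines} are the sets $\{c\}\times\Omega_i$, $c\in Y_i$.

Consider a non-empty countable set of stacks, together with a partition of the set of all their flags into classes called \emph{points}. A point and a line are \emph{incident} if they share a flag. The connected components of the incidence graph are called \emph{sheets}. For a prime $p$, a \emph{$p$-plane} is a set of points and lines isomorphic to $\PG(2,p)$. Let $\CT$ be the bipartite graph whose vertices are the stacks and the sheets, and which has one edge for each line, joining its stack to its sheet.

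\begin{definition}
These data form a \emph{configuration} if the following hold.
\begin{itemize}
\item[(C1)] The graph $\CT$ is a tree. In particular it has no multiple edges.
\item[(C2)] A point and a line share at most one flag, and two distinct points lie on at most one common line.
\item[(C3)] If $\tau\subset\Omega_i$ is a triple and the flags in $\{c\}\times\tau$ belong to a $p$-plane, then $f_i(\tau)$ is defined and $f_i(\tau)(c)=p$.
\end{itemize}
A configuration is \emph{closed} if, in each sheet, any two points lie on a common line and any two lines have a common point. It is \emph{finite} if it has finitely many stacks and every $\Omega_i$ is finite.
\end{definition}

A configuration $A$ is a \emph{subconfiguration} of $B$ if it is obtained by keeping some of the stacks, replacing each $\Omega_i$ by a subset, and restricting the functions $f_i$ and the partition. The pairs $(Y_i,\CZ_i)$ are kept whole. Isomorphisms are required to respect all the data, and an embedding is an isomorphism onto a subconfiguration. The union of an increasing sequence of configurations is a configuration, and it is closed if all its terms are.

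For example, a single stack in which every point consists of one flag is a closed configuration. By (C1) and (C2), any stack of a configuration, with $\Omega_i$ replaced by a non-empty subset, is a subconfiguration of this kind.

\begin{lemma}\label{lem:induced}
Let $A$ be a closed subconfiguration of $B$. Distinct sheets of $A$ lie in distinct sheets of $B$. If a point and a line of $A$ share a flag in $B$, then that flag belongs to $A$.
\end{lemma}
\begin{proof}
The map $\CT(A)\to\CT(B)$ is a morphism of trees that is injective on edges, so it is injective. Now let a point $P$ and a line $\ell$ of $A$ be incident in $B$. They lie in the same sheet of $A$. Suppose they are not incident in $A$. Any line of $A$ through $P$ then meets $\ell$ in a point other than $P$, which contradicts (C2) in $B$. So they share a flag in $A$, and by (C2) it is the only flag they share.
\end{proof}

\subsection{Some lemmata on amalgamation}
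\begin{lemma}\label{lem:complete}
Every configuration embeds in a closed one.
\end{lemma}
\begin{proof}
We use two operations. In both, every new flag that is not mentioned forms a point by itself, and the functions $f_i$ are undefined on new triples.

Suppose that two points $P,P'$ of a sheet lie on no common line. Add a stack $i$ with $\Omega_i=\{\xi,\xi'\}$, and choose $c\in Y_i$. Put the flag $(c,\xi)$ in $P$ and the flag $(c,\xi')$ in $P'$.

Suppose that two lines $\{c\}\times\Omega_i$ and $\{c'\}\times\Omega_j$ of a sheet have no common point. Then $i\ne j$ by (C1). Add an element $\xi$ to $\Omega_i$ and an element $\xi'$ to $\Omega_j$. Declare $\{(c,\xi),(c',\xi')\}$ to be a point.

The first operation attaches a tree to $\CT$ at one vertex, and the second does not change $\CT$. Both preserve (C2). Each new point or line is incident with at most two elements, so it lies in no $p$-plane, and (C3) is preserved. Perform a sequence of these operations in which every pair is eventually treated, and take the union.
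\end{proof}

\begin{lemma}\label{lem:AP}
Let $B_1$ and $B_2$ be closed configurations with a common closed subconfiguration $A$. Then $B_1$ and $B_2$ embed in a closed configuration by embeddings that agree on $A$.
\end{lemma}
\begin{proof}
We may assume that $B_1$ and $B_2$ have only $A$ in common. Let $B$ be their union. For a stack of $A$, we take the union of the two sets $\Omega_i$ and of the two partial functions $f_i$. A point of $B_1$ is merged with a point of $B_2$ when they contain the same point of $A$. By Lemma \ref{lem:complete}, it is enough to show that $B$ is a configuration.

By Lemma \ref{lem:induced}, the incidence graph of $B$ is obtained by gluing those of $B_1$ and $B_2$ along a common induced subgraph. A sheet of $B$ meets each $B_k$ in at most one sheet. The graph $\CT(B)$ is a union of two trees along a common subtree, so (C1) holds.

The first half of (C2) follows from Lemma \ref{lem:induced}. For the second half, consider a $4$-cycle in the incidence graph of $B$. It lies in neither $B_k$, so it has a vertex in $B_1\setminus A$ and a vertex in $B_2\setminus A$. These two vertices are not adjacent. So they are opposite, and the other two vertices lie in one sheet of $A$. As $A$ is closed, the latter have a common neighbour in $A$. This contradicts (C2) in $B_1$.

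For (C3), we show that every $p$-plane $\Pi$ of $B$ lies in $B_1$ or in $B_2$. Since $B_k$ is closed and $B$ satisfies (C2), the set $\Pi\cap B_k$ is stable under joining points and intersecting lines. Suppose that it is a proper subset of $\Pi$. Then it contains no quadrangle, because a quadrangle generates $\PG(2,p)$. There are two possibilities.
\begin{itemize}
\item It consists of at most $p+1$ points on a line, one point off that line, and the lines joining these points.
\item All its points are collinear and all its lines are concurrent.
\end{itemize}
In either case it has at most $3(p+1)$ flags. But $\Pi$ has $(p^2+p+1)(p+1)>6(p+1)$ flags, and each of them belongs to $B_1$ or to $B_2$. So $\Pi\cap B_k=\Pi$ for some $k$.
\end{proof}

\begin{proposition}\label{prop:X}
There is a closed configuration $X$ with the following properties.
\begin{itemize}
\item[(X1)] For every stack $i$, every element of $\CZ_i$ is a value of $f_i$.
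\item[(X2)] The flags in $\{c\}\times\tau$, for a triple $\tau\subset\Omega_i$, belong to a $p$-plane if and only if $f_i(\tau)$ is defined and $f_i(\tau)(c)=p$.
\item[(X3)] Every isomorphism between finite closed subconfigurations of $X$ extends to an automorphism of the configuration $X$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $B$ be a closed configuration. Each of the following can be achieved in a closed configuration containing $B$.

(i) \emph{A given $\zeta\in\CZ_i$ is a value of $f_i$.} Choose $\xi\in\Omega_i$, and let $A$ be the stack $i$ with $\Omega_i$ replaced by $\{\xi\}$. Enlarge $A$ by a new triple $\tau$, with $f_i(\tau)=\zeta$, and amalgamate the result with $B$ over $A$.

(ii) \emph{If $f_i(\tau)=\zeta$ and $\zeta(c)=p$, then $\{c\}\times\tau$ lies in a $p$-plane.} For each line $\ell$ of $\PG(2,p)$, take a stack with a copy of $(Y_i,\CZ_i)$, with $\Omega_\ell$ the set of points of $\ell$, and with $f_\ell$ constant equal to $\zeta$. For each point $\xi$ of $\PG(2,p)$, gather the flags $(c,\xi)$ of these stacks into one point. Let each remaining flag be a point. This is a closed configuration: one sheet is $\PG(2,p)$, which has no proper subplane, and the other sheets are single lines. It contains a copy of the stack $i$ with $\Omega_i$ replaced by $\tau$. Amalgamate it with $B$ over this stack.

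(iii) \emph{A given isomorphism $\phi:A\to A'$ between closed subconfigurations of $B$ extends to an embedding defined on all of $B$.} Amalgamate two copies of $B$ over $A$, embedded in the first by $\phi$ and in the second by inclusion. Identify $B$ with the first copy.

Starting from one stack, we construct closed configurations $B_0\subset B_1\subset\cdots$, carrying out one of these steps at a time. Each $B_n$ is countable and $H$ is countable. So there are only countably many instances of (i) and (ii), and countably many isomorphisms $\phi$ between finite closed subconfigurations. We can therefore arrange that every instance of (i) and (ii) is treated. We can also arrange, for every $\phi$, that (iii) is applied infinitely often to the current extension of $\phi$, and infinitely often to its inverse. In the union $X=\bigcup B_n$, the extensions of $\phi$ combine to an automorphism. The remaining implication in (X2) is (C3).
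\end{proof}

\subsection{The building}
We make the set of flags of $X$ into a chamber system over $S=S_Y\sqcup\{a,b\}$. The $a$-panels are the lines and the $b$-panels are the points. For $s\in S_Y$, the flags $(c,\xi)$ and $(c',\xi)$ of a stack are $s$-adjacent when $c$ and $c'$ are.

\begin{lemma}\label{lem:building}
This chamber system is a building of type $(W,S)$. It is thick if $Y$ is thick.
\end{lemma}
\begin{proof}
By (X1) and (X2), every sheet contains a $p$-plane. As $X$ is closed, every sheet is a non-degenerate projective plane. The sheets are the residues of type $\{a,b\}$. The residues of type $S_Y\cup\{a\}$ are the product buildings $Y_i\times\Omega_i$.

Let $s\in S_Y$. A gallery of type $sbsb\cdots$ without repetitions changes its line at each step, alternately within a stack and within a sheet. So it gives a path without backtracking in the tree $\CT$. Hence the residues of type $\{s,b\}$ are trees. Thus $X$ is a connected chamber system of the required type, and the assertion on thickness is clear.

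We check that $X$ is simply $2$-connected. Cut a closed gallery into pieces, each contained in a stack or in a sheet. This gives a closed walk in $\CT$. If the walk is not constant, it backtracks, so some piece begins and ends on the same line. That piece lies in a building, and is therefore $2$-homotopic to a gallery in this line. It can then be merged with its neighbours. By induction we reach a closed gallery in a single stack or sheet, which is $2$-homotopic to a trivial gallery.

Every spherical subset of $S$ with three elements lies in $S_Y\cup\{a\}$, so the corresponding residues are buildings. By a theorem of Tits, a connected, simply $2$-connected chamber system of Coxeter type is a building if its spherical residues of rank $3$ are buildings; see \cite{Ti81} and \cite[Theorem 4.9]{Ron}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Let $I=[x,y]$ be an interval in $X$. By (B2), if $I$ meets the stack $i$, then
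\begin{equation}\label{eq:product}
I\cap(Y_i\times\Omega_i)=[c_i,d_i]\times\Omega_i^I,\qquad |\Omega_i^I|\le2,
\end{equation}
where $c_i$ and $d_i$ are the $Y_i$-components of the projections of $x$ and $y$. Let $A(I)$ consist of the stacks that meet $I$, with $\Omega_i$ replaced by $\Omega_i^I$. It contains no triples.

Suppose that two distinct flags of $A(I)$ lie in the same point. Their lines $\ell$ and $\ell'$ form a path of length two in $\CT$, joining two stacks that meet $I$. Since $I$ is connected, it meets both $\ell$ and $\ell'$. By \eqref{eq:product}, both flags lie in $I$.

It follows that each sheet of $A(I)$ is either a single line or the intersection of $I$ with a sheet of $X$. By (B2), such an intersection is an interval in a projective plane. So it is either a minimal gallery with at most three flags or the set of six flags of a triangle. In each case, any two of its points are joined and any two of its lines meet. Hence $A(I)$ is a finite closed subconfiguration of $X$.

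Now let $I'=[x',y']$ with $\delta(x',y')=\delta(x,y)$, and let $\phi:I\to I'$ be the bijection of (B1). It matches each stack $i$ meeting $I$ with a stack $i'$ meeting $I'$. On \eqref{eq:product}, it is the product of the bijection $[c_i,d_i]\to[c_{i'},d_{i'}]$ of (B1) with a bijection $\Omega_i^I\to\Omega_{i'}^{I'}$. Since $H$ is Weyl transitive, there is an isomorphism $(Y_i,\CZ_i)\to(Y_{i'},\CZ_{i'})$ sending $c_i$ to $c_{i'}$ and $d_i$ to $d_{i'}$. By (B1), it extends the given bijection of intervals.

These maps define a bijection from the flags of $A(I)$ to the flags of $A(I')$, extending $\phi$. It respects the points, because $\phi$ preserves $b$-adjacency and every flag outside $I$ or $I'$ is a point by itself. So it is an isomorphism $A(I)\to A(I')$. By (X3), it extends to an automorphism of $X$, which sends $(x,y)$ to $(x',y')$.

(2) A residue of type $S_Y$ has the form $R=Y_i\times\{\xi\}$. Identify $(Y_i,\CZ_i)$ with $(Y,\CZ)$. Every element of $H$ is an automorphism of the finite closed subconfiguration $R$, so it extends to $X$ by (X3).

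Conversely, let $g$ be an automorphism of the \emph{building} $X$ that stabilizes $R$. It stabilizes $Y_i\times\Omega_i$ and acts there as a product $g_1\times g_2$. It permutes the points, the lines, and the $p$-planes for each $p$. By (X2), $g_2$ preserves the domain of $f_i$, and
\[f_i(g_2\tau)=f_i(\tau)\circ g_1^{-1}.\]
By (X1), $g_1$ preserves $\CZ_i$. Hence $g_1\in H$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $D$ be the quaternion algebra over $\Q$ ramified exactly at $5$ and $\infty$. Let $Y$ be the tree of $\SL_2(\Q_3)$, and let $H$ be the image of $\SL_1(D)$ in $\Aut(Y)$. Then $H$ is countable and Weyl transitive. The prime $5$ splits in $\Q(\sqrt{-1})$, so $D$ does not contain $\sqrt{-1}$ and is not of the form $(E,-1)$. By Theorem \ref{thm:A} and Proposition \ref{prop:AB}, the tree $Y$ has no $H$-symmetric apartment.

Let $X$ be the building of Theorem \ref{thm:B}. Suppose that some group acts strongly transitively on $X$. Then there is an $\Aut(X)$-symmetric apartment $\Sigma$. Let $R$ be a residue of type $S_Y$ meeting $\Sigma$. An automorphism that moves one chamber of $\Sigma\cap R$ to another stabilizes $R$. So $\Sigma\cap R$ is an apartment of $R$ that is symmetric for the stabilizer of $R$. This contradicts Theorem \ref{thm:B}(2).
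\end{proof}

\subsection{Some remarks on the remaining cases}\label{sec:remarks}
\subsubsection{Places where $G$ is not quasi-split}
Theorem \ref{thm:A} says nothing about the finitely many places at which $G$ is not quasi-split. At such a place the centralizer of a maximal split torus is not a torus, and the proof of Proposition \ref{prop:crit} does not apply. We have not determined the answer there.

\subsubsection{Smaller examples}
A building as in Corollary \ref{cor:main} cannot be spherical. It cannot be locally finite either: in that case chamber stabilizers in the full automorphism group are compact, and a limit argument turns Weyl transitivity into strong transitivity. It cannot be a tree, since a Weyl transitive tree is biregular. So its rank is at least $3$. We do not know whether rank $3$ is possible.

\begin{thebibliography}{AB08}
\bibitem[AB07]{AB07} P. Abramenko and K. S. Brown, \emph{Transitivity properties for group actions on buildings}, J. Group Theory 10 (2007), 267--277.
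\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics 248, Springer, 2008.
\bibitem[AZ11]{AZ} P. Abramenko and M. C. B. Zaremsky, \emph{Strongly and Weyl transitive group actions on buildings arising from Chevalley groups}, arXiv:1101.1113.
\bibitem[Hal43]{Hall} M. Hall, \emph{Projective planes}, Trans. Amer. Math. Soc. 54 (1943), 229--277.
\bibitem[Men72]{Men} E. Mendelsohn, \emph{Every group is the collineation group of some projective plane}, J. Geometry 2 (1972), 97--106.
\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[Pra77]{Pra} G. Prasad, \emph{Strong approximation for semi-simple groups over function fields}, Ann. of Math. 105 (1977), 553--572.
\bibitem[Ron89]{Ron} M. Ronan, \emph{Lectures on buildings}, Academic Press, 1989.
\bibitem[Ten00]{Tent} K. Tent, \emph{Very homogeneous generalized $n$-gons of finite Morley rank}, J. London Math. Soc. 62 (2000), 1--15.
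\bibitem[Ti66]{Ti66} J. Tits, \emph{Normalisateurs de tores. I. Groupes de Coxeter \'etendus}, J. Algebra 4 (1966), 96--116.
\bibitem[Ti77]{Ti77} J. Tits, \emph{Endliche Spiegelungsgruppen, die als Weylgruppen auftreten}, Invent. Math. 43 (1977), 283--295.
\bibitem[Ti79]{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.
\bibitem[Ti81]{Ti81} J. Tits, \emph{A local approach to buildings}, in: The geometric vein, Springer, 1981, 519--547.
\bibitem[Ti92]{Ti92} J. Tits, \emph{Twin buildings and groups of Kac--Moody type}, London Math. Soc. Lecture Note Ser. 165, Cambridge Univ. Press, 1992, 249--286.
\bibitem[Zar11]{Zar} M. C. B. Zaremsky, \emph{Division algebras and transitivity of group actions on buildings}, arXiv:1105.1965.
\end{thebibliography}

\end{document}
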